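\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{realitycheck}[theorem]{Reality check}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\title{The Enriched Degree of the Wronski from a Single Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

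\begin{document}

\begin{abstract}
Brazelton proved that for even $m$ and $p$ the $\A^1$-degree of the Wronski map
on the Grassmannian of $m$-planes in $(m+p)$-space is hyperbolic. We give a short
proof that uses no Euler classes. The fiber over the polynomial $t$ is a single
point, and the substitution $t\mapsto -t$ negates the socle of its local algebra.
The even and odd parts of that algebra are therefore complementary isotropic
subspaces for the form that computes the degree.
\end{abstract}

\maketitle

\section{Introduction}

Write $k_n[t]$ for the polynomials of degree at most $n$ over a field $k$. The
\emph{Wronskian} of $f_1,\dots,f_m\in k_{m+p-1}[t]$ is
\[
  \Wr(f_1,\dots,f_m)=\det\bigl(f_a^{(r)}\bigr)_{0\le r\le m-1,\ 1\le a\le m}.
\]
A change of basis in the span of the $f_a$ only rescales it. When $(m+p-1)!$ is
invertible in $k$, this gives a finite morphism, the \emph{Wronski map}
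\[
  \Wr\colon \Gr_k(m,m+p)\longrightarrow \PP^{mp}_k=\PP(k_{mp}[t]).
\]
Its fiber over a polynomial with $mp$ distinct roots consists of the $m$-planes
that meet $mp$ given $p$-planes osculating a rational normal curve. Over the
complex numbers its degree is Schubert's number \cite{Sch86}
\[
  n_\CC=\frac{1!\,2!\cdots(p-1)!\,(mp)!}{m!\,(m+1)!\cdots(m+p-1)!}.
\]
Eremenko and Gabrielov \cite{EG02} found the real degree, which is zero when $m$
and $p$ are even. In that case Brazelton \cite{Bra22} showed that these two
numbers are the rank and signature of one class in the Grothendieck--Witt ring
$\GW(k)$. The purpose of this note is to give a simpler proof of his theorem.

\begin{bigtheorem}[Brazelton; as Theorem~\ref{thm:global}]\label{thm:A}
Suppose that $m$ and $p$ are positive even integers and that $(m+p-1)!$ is
invertible in the field $k$. Then, with $\HH=\langle 1,-1\rangle$,
\[
  \deg^{\A^1}\Wr=\frac{n_\CC}{2}\,\HH .
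\]
\end{bigtheorem}

In these parities $\Wr$ is not orientable over all of $\PP^{mp}_k$
(see \cite{BL26}). As in \cite[\S3]{Bra22}, its degree is taken over the affine
space of monic polynomials of degree $mp$. Any other affine chart gives the same
answer (Remark~\ref{rmk:choices}).

The proof in \cite{Bra22} passes through the vector bundle $\OO(1)^{\oplus mp}$
on the Grassmannian. It orients this bundle compatibly with a family of charts,
and matches the local degrees of $\Wr$ with the indices of a section. It then
appeals to two general theorems: the Euler number is independent of the section
\cite{BW23}, and it is hyperbolic when the bundle has a summand of odd rank
\cite{Lev20,SW21}. For $m=2$ this Euler number had been computed by Srinivasan
and Wickelgren \cite{SW21}, and Wendt \cite{Wen20} computes such classes by a
Schubert calculus in Chow--Witt rings. More recently, Brazelton and Levinson
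\cite{BL26} have studied degrees of $\Wr$ for orientations twisted by a divisor.

Our proof needs neither the bundle nor the two theorems. From $\A^1$-homotopy
theory it takes only the description of the degree as a sum of local degrees,
and the standard formula for a local degree. We compute the degree over the
polynomial $t^{mp-1}(t-1)$, whose fiber is a single point. A change of variable
turns this polynomial into $t$, and there the symmetry $t\mapsto -t$ splits the
form into two isotropic halves. Unlike the argument of \cite{Bra22}, this
involves no choice of $mp$ distinct elements of $k$, so it applies as written to
small finite fields.

The tools are old. The behavior of $\Wr$ under M\"obius transformations and the
description of its fibers by vanishing orders are classical; see \cite{EH83}.
Finding isotropic subspaces from a grading is a standard device, used for
instance in \cite[\S2]{BW23}. It is the algebraic form of the fact that a
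symmetry reversing the relative orientation forces a Brouwer degree to vanish.
What we add is the choice of a fiber at which this device applies.

For completeness we also derive the local formula of \cite{Bra22}. This is
Brazelton's Jacobian computation, shortened by doing it without the bundle. It is
not used in the proof of Theorem~\ref{thm:A}.

\begin{bigtheorem}[Brazelton; as Theorem~\ref{thm:local}]\label{thm:B}
Let $m$ and $p$ have any parity, with $(m+p-1)!$ invertible in $k$. If $W$ is a
simple $k$-rational preimage of $\prod_{\ell=1}^{mp}(t-s_\ell)$, with the
$s_\ell\in k$ distinct, then
\[
  \deg^{\A^1}_W\Wr=\langle C\cdot\det\mathcal B\rangle .
\]
Here $C$ is determined by $m$, $p$ and the $s_\ell$, and the entries of
$\mathcal B$ are Pl\"ucker coordinates of the osculating planes at the $s_\ell$,
in a monic basis adapted to $W$.
\end{bigtheorem}

\subsection{Outline}
Section~\ref{sec:prelim} recalls the basic properties of the Wronski map and of
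the $\A^1$-degree. Section~\ref{sec:degree} proves Theorem~\ref{thm:A}, and
Section~\ref{sec:local} proves Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d=m+p-1$ and $N=mp$, the integer $d!$ is invertible in $k$, and $G$
is the Grassmannian of $m$-planes in $k_d[t]$.

\subsection{The Wronski map and the big open cell}
Let $f_1,\dots,f_m$ be monic of degrees $d_1<\dots<d_m\le d$. The coefficient of
$t^{d_a-r}$ in $f_a^{(r)}$ is $d_a(d_a-1)\cdots(d_a-r+1)$, and row operations
turn the matrix of these coefficients into a Vandermonde matrix. Hence
\begin{equation}\label{eq:leading}
  \Wr(f_1,\dots,f_m)=\prod_{a<b}(d_b-d_a)\cdot t^{\,\sum_a (d_a-a+1)}
  +\text{lower terms}.
\end{equation}
The displayed coefficient is nonzero because $d!$ is invertible. Every $m$-plane,
over any extension of $k$, has a basis of this kind. So its Wronskian is nonzero
and has degree at most $N$, with equality exactly when
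$(d_1,\dots,d_m)=(p,\dots,d)$. Thus, if $Y\cong\A^N_k$ is the chart of $\PP^N_k$
formed by the monic polynomials of degree $N$, then $X=\Wr^{-1}(Y)\cong\A^N_k$ is
the standard chart of $G$ around $\spn\{t^p,\dots,t^d\}$, the \emph{big open
cell}.

\begin{proposition}\label{prop:finite}
The map $\Wr\colon G\to\PP^N_k$ is finite and flat of degree $n_\CC$.
\end{proposition}

\begin{proof}
The Wronskian is multilinear and alternating, so its coefficients are linear
forms in the Pl\"ucker coordinates. They have no common zero on $G$ by
\eqref{eq:leading}. Hence $\Wr$ is a morphism and $\Wr^*\OO(1)=\OO(1)$ is ample,
so $\Wr$ is finite. It is flat because source and target are smooth of dimension
$N$. Its degree is the Pl\"ucker degree of $G$, which is the same over $k$ as
over $\CC$ because the Grassmannian is flat over $\mathbb Z$.
\end{proof}

\begin{proposition}\label{prop:move}
The fibers of $\Wr$ over $t$ and over $t^{N-1}(t-1)$ are isomorphic $k$-schemes.
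\end{proposition}

\begin{proof}
For rational functions $g$ and $\varphi$, with $\varphi$ nonconstant, we have
\[
  \Wr\bigl(g\cdot(f_1\circ\varphi),\dots,g\cdot(f_m\circ\varphi)\bigr)
  =g^m\,(\varphi')^{\binom m2}\cdot\bigl(\Wr(f_1,\dots,f_m)\circ\varphi\bigr).
\]
Indeed, by the product and chain rules, the matrix on the left is
$(f_a^{(r)}\circ\varphi)$ multiplied by a triangular matrix with diagonal entries
$g\,(\varphi')^r$. Now let $T_n$ be the linear automorphism
$f\mapsto t^nf(1-1/t)$ of $k_n[t]$. Take $g=t^d$ and $\varphi=1-1/t$. Since
$\varphi'=t^{-2}$ and $md-m(m-1)=N$, the identity says that
$\Wr\circ\, T_d=T_N\circ\Wr$ as morphisms $G\to\PP^N_k$. Finally,
$T_N(t)=t^{N-1}(t-1)$.
\end{proof}

\subsection{Background on the \texorpdfstring{$\A^1$}{A1}-degree}
The $\A^1$-degree of a finite morphism $F\colon\A^N_k\to\A^N_k$ is the sum of
local degrees
\begin{equation}\label{eq:degree}
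  \deg^{\A^1}F=\sum_{x\in F^{-1}(y)}\deg^{\A^1}_xF\ \in\GW(k).
\end{equation}
It is well defined: the sum is the same for every $y\in\A^N(k)$, critical values
included (\cite{KW19}; see also \cite{BMP23} and \cite{KLSW23}). By
$\deg^{\A^1}\Wr$ we mean the degree of $\Wr\colon X\to Y$.

Local degrees at rational points are given by the form of Eisenbud, Khimshiashvili
and Levine. Let $F_1,\dots,F_N\in k[x_1,\dots,x_N]$ have an isolated zero at the
origin. Write $F_r=\sum_s a_{rs}x_s$ with polynomials $a_{rs}$, and put
\[
  Q=k[x]_{(x)}/(F_1,\dots,F_N),\qquad E=\det(a_{rs})\in Q .
\]
The \emph{socle} of the \emph{local algebra} $Q$ is the annihilator of its
maximal ideal.

\begin{theorem}\label{thm:EKL}
Suppose that $\operatorname{char}k\ne2$.
\begin{enumerate}
\item (\cite{SS75}; \cite[Lemma~4]{KW19}) The socle of $Q$ is one-dimensional and
is spanned by $E$.
\item (\cite{EL77}; \cite[Definition~7 and Main Theorem]{KW19}) For any linear
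map $\lambda\colon Q\to k$ with $\lambda(E)=1$, the form
$(a,b)\mapsto\lambda(ab)$ on $Q$ is nondegenerate, and its class is
$\deg_0^{\A^1}F$.
\end{enumerate}
\end{theorem}

By translation, the same holds at any rational point isolated in its fiber.

\section{The \texorpdfstring{$\A^1$}{A1}-degree of the Wronski}\label{sec:degree}

In this section $m$ and $p$ are even. Then $d\ge3$, so
$\operatorname{char}k\neq2$. We give a criterion for a local degree to be
hyperbolic, and then verify it for one fiber of $\Wr$.

\subsection{Involutions that negate the socle}
The criterion refers only to the isomorphism class of the local algebra. This is
why no charts or orientations will have to be compared.

\begin{lemma}\label{lem:odd}
In the setting of Theorem~\ref{thm:EKL}, suppose that the $k$-algebra $Q$ has an
involution that acts by $-1$ on the socle. Then
$\deg_0^{\A^1}F=\frac12(\dim_kQ)\,\HH$.
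\end{lemma}

\begin{proof}
Let $Q=Q_+\oplus Q_-$ be the decomposition into eigenspaces. Since
$0\ne E\in Q_-$, we may choose $\lambda$ with $\lambda(E)=1$ and
$\lambda(Q_+)=0$. The products $Q_+Q_+$ and $Q_-Q_-$ lie in $Q_+$, so both
eigenspaces are totally isotropic. As the form is nondegenerate, it pairs $Q_+$
perfectly with $Q_-$, and dual bases split it into hyperbolic planes.
\end{proof}

\subsection{The fiber over \texorpdfstring{$t$}{t}}

\begin{lemma}\label{lem:fiber}
The fiber of $\Wr$ over $t$ is $\Spec Q$, where $Q$ is local with residue field
$k$ and has an involution that acts by $-1$ on the socle.
\end{lemma}

\begin{proof}
Let $W$ be a geometric point of the fiber, with a basis of degrees
$d_1<\dots<d_m$. The integers $d_a-a+1$ are nonnegative and nondecreasing, and
they sum to $1$ by \eqref{eq:leading}. So the set of degrees is
\[
  I=\{0,1,\dots,m-2,\,m\},
\]
and $W=\spn\{1,t,\dots,t^{m-2},\,t^m+ct^{m-1}\}$ for some scalar $c$. The
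Wronskian matrix of this basis is triangular, and its determinant is a nonzero
multiple of $mt+c$. Hence $c=0$, and the only point of the fiber is the rational
point $\spn\{t^i:i\in I\}$.

Let $J=\{0,\dots,d\}\setminus I$. The standard chart of $G$ around this point has
$N$ coordinates $x_{ij}$, and parametrizes the planes with basis
\[
  f_i=t^i+\sum_{j\in J}x_{ij}t^j\qquad(i\in I).
\]
Write $\Wr(f_i:i\in I)=\sum_{r=0}^Nw_r(x)\,t^r$. Since $w_1(0)\neq0$, the fiber
is the spectrum of
\[
  Q=k[x]_{(x)}/(w_0,w_2,w_3,\dots,w_N).
\]

Give $t$ weight $1$ and $x_{ij}$ weight $i-j$. Then $f_i$ is homogeneous of
weight $i$, and differentiation in $t$ lowers weight by one. So the Wronskian is
homogeneous of weight $\sum_{i\in I}i-\binom m2=1$, and $w_r$ is homogeneous of
weight $1-r$. The involution $x_{ij}\mapsto(-1)^{i-j}x_{ij}$ multiplies a
polynomial of weight $\nu$ by $(-1)^\nu$. It fixes the origin and sends each
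$w_r$ to $\pm w_r$, so it acts on $Q$.

For $r\ne1$ write $w_r=\sum_{i,j}a_{r,ij}\,x_{ij}$, with $a_{r,ij}$ homogeneous
of weight $(1-r)-(i-j)$. By Theorem~\ref{thm:EKL}(1), the socle of $Q$ is spanned
by $\det(a_{r,ij})$. This determinant is homogeneous of weight
\begin{equation}\label{eq:weight}
  \sum_{r\ne1}(1-r)-\sum_{i\in I,\,j\in J}(i-j)
  =(N+1)\Bigl(1-\frac N2\Bigr)-p\sum_{i\in I}i+m\sum_{j\in J}j .
\end{equation}
The first term on the right is odd because $4$ divides $N$. The other two are
even because $p$ and $m$ are. So the involution acts on the socle by $-1$.
\end{proof}

\begin{theorem}\label{thm:global}
For even $m$ and $p$ we have $\deg^{\A^1}\Wr=\dfrac{n_\CC}{2}\,\HH$.
\end{theorem}

\begin{proof}
Evaluate \eqref{eq:degree} at $y=t^{N-1}(t-1)\in Y(k)$. By
Proposition~\ref{prop:move} and Lemma~\ref{lem:fiber}, the fiber over $y$ has a
single point, this point is rational, and its local algebra has an involution
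that negates the socle. That algebra has dimension $n_\CC$ by
Proposition~\ref{prop:finite}. Now apply Lemma~\ref{lem:odd}.
\end{proof}

\begin{realitycheck}
For $m=p=2$ we have $I=\{0,2\}$ and
\[
  \Wr(1+at+bt^3,\ ct+t^2+et^3)=c+2t+(a+3e)t^2+2(ae-bc)t^3-bt^4 .
\]
The fiber over $t$ is given by $b=c=0$, $a=-3e$ and $6e^2=0$. So $Q=k[e]/(e^2)$,
the involution is $e\mapsto-e$, and the degree is $\HH$. This agrees with the
count of lines meeting four lines in \cite{SW21}.
\end{realitycheck}

\begin{remark}
The fiber over $t^N$ is also a single point, and it already lies in $X$. There,
however, the count \eqref{eq:weight} is replaced by $N(m-1)(p-1)/2$, which is
even. Splitting off one simple root is what changes the parity.
\end{remark}

\begin{remark}\label{rmk:choices}
No choice affects the answer, because $\langle u\rangle\HH=\HH$ for all
$u\in k^\times$. Two orientations of $\Wr\colon X\to Y$ differ by such a constant.
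More generally, the relative canonical bundle of $\Wr$ is $\OO(s)$ with
$s=(m-1)(p-1)$. So for any nonzero linear form $h$ on $k_N[t]$, the section $h^s$
orients $\Wr$ over the affine space $\{h\ne0\}$, and defines a degree there in
the sense of \cite{KLSW23}. On the fiber over a rational point $y$ common to two
such charts, the orientations differ by the constant $(h/h')(y)^s$. Hence every
chart gives $\frac{n_\CC}{2}\HH$.
\end{remark}

\section{A formula for the local index}\label{sec:local}

Now let $m$ and $p$ be arbitrary, and let $s_1,\dots,s_N\in k$ be distinct. Let
$W$ be a point over $\prod_\ell(t-s_\ell)$ that is \emph{simple}, meaning that
$\Wr$ is \'etale at $W$. Its residue field $L$ is separable over $k$, and the
local degree at $W$ is $\Tr_{L/k}\langle\Jac\rangle$, where $\Jac$ is the Jacobian
determinant of $\Wr\colon X\to Y$ at $W$ \cite[\S2]{KW19}.

Choose a basis $e_1,\dots,e_{m+p}$ of $L_d[t]$, with $e_i$ monic of degree $i-1$,
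whose last $m$ members span $W$. For $1\le\gamma\le m$, $1\le\kappa\le p$ and
$1\le\ell\le N$, put
\[
  \mathcal B_{(\gamma,\kappa),\ell}
  =\Wr(e_\kappa,e_{p+1},\dots,\widehat{e_{p+\gamma}},\dots,e_{p+m})(s_\ell),
\]
with the pairs $(\gamma,\kappa)$ ordered lexicographically. These numbers are
maximal minors of the matrix $\bigl(e_i^{(r)}(s_\ell)\bigr)_{r<m}$. That is, they
are Pl\"ucker coordinates of the osculating plane spanned by the covectors
$f\mapsto f^{(r)}(s_\ell)$ for $0\le r<m$.

\begin{theorem}\label{thm:local}
We have $\deg_W^{\A^1}\Wr=\Tr_{L/k}\langle C\cdot\det\mathcal B\rangle$, where
\[
  C=(-1)^{p\binom m2}\,c^N\prod_{\ell<\ell'}(s_{\ell'}-s_\ell),
  \qquad c=\prod_{i=1}^{m-1}i!\,.
\]
\end{theorem}

\begin{proof}
Put $f_\gamma=e_{p+\gamma}+\sum_{\kappa=1}^px_{\gamma\kappa}e_\kappa$. The
$x_{\gamma\kappa}$ are coordinates on $X_L$ centered at $W$. They differ from the
standard ones by an affine map of determinant $1$, since the $e_i$ are
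unitriangular in the monomial basis. By \eqref{eq:leading},
\[
  \Wr(f_1,\dots,f_m)=c\,\Bigl(t^N+\sum_{r=0}^{N-1}y_r(x)\,t^r\Bigr),
\]
where the $y_r$ are the components of $\Wr\colon X\to Y$. Set $t=s_\ell$ and
differentiate in $x_{\gamma\kappa}$ at the origin. The Wronskian is multilinear
and alternating, so
\[
  (-1)^{\gamma-1}\mathcal B_{(\gamma,\kappa),\ell}
  =c\sum_{r=0}^{N-1}\frac{\partial y_r}{\partial x_{\gamma\kappa}}(0)\,s_\ell^r .
\]
Taking determinants gives $\det\mathcal B=C\cdot\Jac$, and therefore
$\langle\Jac\rangle=\langle C\cdot\det\mathcal B\rangle$.
\end{proof}

\end{document}
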